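\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.7cm, right=2.7cm, top=2.6cm, bottom=2.6cm]{geometry}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\F{{\bf F}}
\def\A{\mathcal{A}}
\def\Ho{\mathrm{H}}
\def\hmu{\hat{\mu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Non-hyperbolicity of closed characteristics]{Non-hyperbolicity of closed characteristics on star-shaped hypersurfaces via finite-dimensional Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\it Duan and Qi proved that, under a weak index condition, a compact star-shaped hypersurface in $\R^{2n}$ with finitely many simple closed characteristics carries no hyperbolic one. We give a proof that rests on classical Morse theory and Smith theory in finite dimensions. It needs no Floer homology, no common index jump theorem and no symplectically degenerate maxima. The same argument lowers the required index bound to $3$ and excludes every strongly non-degenerate, locally maximal closed characteristic.}
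\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Sigma\subset\R^{2n}$ be a smooth compact hypersurface which is {\it star-shaped}: each ray from the origin meets it once and transversally. Let $J$ be the standard complex structure. Then $\lambda=\frac12\langle Jx,dx\rangle$ restricts to a contact form on $\Sigma$, whose periodic Reeb orbits are the {\it closed characteristics}. For such an orbit $x$ we write $T(x)$ for the period, $x^m$ for the $m$-th iterate, $P_x\in{\rm Sp}(2n-2)$ for the linearized Poincar\'e map, $\hmu(x)$ for the mean index and $\mu_-(x)$ for the lower Conley-Zehnder index. We call $x$ {\it simple} if it is not a proper iterate, {\it hyperbolic} if $P_x$ has no eigenvalue of modulus one, and {\it strongly non-degenerate} if no eigenvalue of $P_x$ is a root of unity. It is {\it locally maximal} if some neighborhood of it in $\Sigma$ contains no other complete Reeb trajectory. Hyperbolic orbits have both of the last two properties.

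When there are only finitely many simple closed characteristics, all of them are expected to be elliptic. For convex $\Sigma$ this was conjectured by Wang, Hu and Long \cite{WHL07}, who proved it in $\R^4$; see \cite{CGG26b,DQ26} for recent results in $\R^6$. In all dimensions, \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli \cite{CGGM26} excluded hyperbolic orbits of positive mean index, provided that $\mu_-(x)\ge\max\{3,2+m_1(x)/2\}$ whenever $\hmu(x)>0$. Here $m_1(x)$ is the algebraic multiplicity of the eigenvalue $1$ of $P_x$. Our purpose is to give a simpler proof of the following improvement, due to Duan and Qi.

\begin{thm}\label{DQ}{\rm(cf. Theorem 1.1 of \cite{DQ26})}
Let $n\ge3$, and let $\Sigma$ carry finitely many simple closed characteristics. Suppose that
$$\mu_-(x)\ge\min\big\{\max\{3,\,2+m_1(x)/2\},\,n\big\}$$
for all closed characteristics $x$ with $\hmu(x)>0$. Then no closed characteristic on $\Sigma$, of any mean index, is hyperbolic. This applies in particular if $\mu_-(x)\ge n$ for all simple $x$.
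\end{thm}

The proof uses only that the right-hand side is at least $3$, and gives the following.

\begin{thm}\label{main}
Let $n\ge2$, and let $\Sigma$ carry finitely many simple closed characteristics. Suppose that $\mu_-(x)\ge3$ for all closed characteristics $x$ with $\hmu(x)>0$. Then a strongly non-degenerate simple closed characteristic cannot be locally maximal.
\end{thm}

Orbits of non-positive mean index are handled by a separate argument, which needs no index condition.

\begin{thm}\label{positive}
If $\Sigma$ carries finitely many simple closed characteristics, then each strongly non-degenerate one has positive mean index.
\end{thm}

\begin{rem}
Theorem \ref{main} also contains Theorem 1.6 of \cite{DQ26} and Theorem B of \cite{CGGM26}, where the index bound is $n+1$. The ellipticity theorem of \cite{DQ26} in $\R^6$ is not treated here. For non-degenerate $\Sigma$, negative mean indices were already excluded in \cite{CGG26a}. Vanishing mean indices are the subject of Conjecture 1.5 of \cite{DLLW24}, proved there for non-degenerate $\Sigma\subset\R^6$.
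\end{rem}

The proof in \cite{DQ26} works in Floer homology. It quotes the crossing energy and vanishing theorems of \cite{CGGM26}, and uses the common index jump theorem to show that a high iterate $z^k$ of a hyperbolic orbit can be cancelled neither by a longer orbit nor by a shorter one. The shorter orbits are the difficult ones. They account for the term $m_1(x)$, and in the borderline case they require equivariant local symplectic homology and the theorem of \cite{GHHM13} on symplectically degenerate maxima.

Our main observation is that the shorter orbits need not be examined. In a finite-dimensional model, one can attach the single critical circle of $z^k$ to a sublevel set and apply Smith's inequality to the resulting space. For suitable $k$ this shows that the total Betti number does not drop, so $z^k$ creates a homology class. Only a longer orbit can kill that class, and lower semicontinuity of the index rules this out. In this model the crossing energy and vanishing theorems also have short direct proofs, which we include (Lemmas \ref{crossing} and \ref{vanishing}). The results we quote are classical: saddle point reduction, Gromoll-Meyer theory, Smith theory and index iteration.

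The plan of playing crossing energy against vanishing and recurrence is that of \cite{CGGM26}, and goes back to Ginzburg and G\"urel \cite{GG14}. The use of Smith's inequality to spread a maximal Betti number over long action intervals is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG24}, following Shelukhin \cite{S22}. For Hamiltonian diffeomorphisms of complex projective space, a finite-dimensional proof of crossing energy was given by Allais \cite{A22}.

\section{Finite-dimensional Morse theory}

The following assumption is in force from now on.

\medskip
{\bf (F)} {\it The number of simple closed characteristics on $\Sigma$ is finite.}
\medskip

Indices of closed characteristics are taken in a trivialization of the contact structure over a capping disk. Put $\nu(x)=\dim\ker(P_x-I)$ and $\mu_+=\mu_-+\nu$, and write $\mu=\mu_\pm$ when $\nu=0$. Recall from \cite{L02} that
\begin{equation}\label{mean}
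\hmu(x^m)=m\hmu(x),\qquad |\mu_\pm(x)-\hmu(x)|\le n-1.
\end{equation}
By (F), the ratio $\rho(x)=\hmu(x)/T(x)$ takes only finitely many values.

\subsection{Two Hamiltonians}
We write $X_H=J\nabla H$, denote its flow by $\varphi_H^t$, and define the action of a loop $x:\R/\ell\Z\to\R^{2n}$ by $\A(x)=\int_0^\ell(\lambda(\dot x)-H(x))\,dt$. Let $r$ be the positively $2$-homogeneous function equal to $1$ on $\Sigma$. The flow of $X_r$ commutes with dilations and restricts to the Reeb flow on $\Sigma$. The form $\alpha=\lambda/r$ on $\R^{2n}\setminus\{0\}$ satisfies
\begin{equation}\label{alpha}
\alpha(X_r)=1,\qquad d\alpha(X_r,\cdot)=0.
\end{equation}

Fix a smooth non-decreasing function $h$ on $[0,\infty)$ which is constant near $0$, concave on $[1,\infty)$, zero near infinity, and satisfies
$$h(r)=\log r-5\quad\text{for } 1\le r\le e^4.$$
Set $H=h(r)$. An $\ell$-periodic orbit of $X_H$ on the level $r$ has action $\ell(rh'-h)$. The function $rh'-h$ is at least $5$ on $[0,1]$, is non-increasing on $[1,\infty)$, and equals $6-\log r$ on $[1,e^4]$. So the orbits with action in $(2\ell,5\ell)$ are exactly the loops $\sqrt r\,y(t/r)$, where $y$ is a closed characteristic and $r=\ell/T(y)\in(e,e^4)$. The action of such a loop is
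\begin{equation}\label{action}
c(y)=\ell\Big(6+\log\frac{T(y)}{\ell}\Big),\qquad\text{so that}\quad 1<\frac{dc}{dT}<e^4 .
\end{equation}

Next, choose a compactly supported Hamiltonian $Q_t$, $0\le t\le1$, vanishing for $t$ near $0$ and $1$, whose time-one map $\psi$ displaces ${\rm supp}\,H$ from itself. For $\ell\ge1$, extend it by zero to $[0,\ell]$ and put $\tilde H_t=H+Q_t\circ\varphi_H^{-t}$. The time-$\ell$ map of $\tilde H$ is $\varphi_H^\ell\psi$. If $q$ is a fixed point, then $\psi(q)\notin{\rm supp}\,H$, since otherwise both $q$ and $\psi(q)$ would lie in ${\rm supp}\,H$. Thus for $t\ge1$ the orbit of $q$ rests at a point where $\tilde H_t=0$. Consequently there is a constant $C\ge1$, {\it independent of $\ell$}, such that
\begin{equation}\label{C}
|Q|\le C/2,\ \text{ and every $\ell$-periodic orbit of $\tilde H$ has action at most } C/2 .
\end{equation}

\subsection{Saddle point reduction}
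We recall the reduction of Amann and Zehnder (cf. \cite{AZ80} and Chapter 4 of \cite{L02}). Let $K$ be at least twice a bound for the Hessians of $H$ and $\tilde H_t$; it does not depend on $\ell$. Consider $L=-J\frac{d}{dt}$ on $L^2(\R/\ell\Z,\R^{2n})$, whose norm we denote by $\|\cdot\|$. Let $E_\ell$ be the finite-dimensional sum of the eigenspaces of $L$ with eigenvalues in $[-K,K]$, and let $\Pi$ be the projection onto $E_\ell^\perp$. For $v\in E_\ell$, the map
$$x\mapsto v+L^{-1}\Pi\nabla H(x)$$
is a contraction with constant $1/2$. Its fixed point $x_v$ depends smoothly on $v$ as an element of $W^{1,2}$, and the smooth function $F(v)=F_\ell(v)=\A(x_v)$ satisfies
\begin{equation}\label{reduction}
\nabla F(v)=-J\big(\dot x_v-X_H(x_v)\big),\qquad F(v)=\min_{u^+}\max_{u^-}\A(v+u^++u^-).
\end{equation}
Here $u^\pm$ run over the $W^{1,2}$ loops in the positive and negative spectral subspaces of $L$ in $E_\ell^\perp$. Critical points of $F$ correspond bijectively to $\ell$-periodic orbits. The fixed point equation gives the first inequality below, and also $\|\dot x_v-\dot x_{v'}\|\le2K\|v-v'\|$. Hence
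\begin{equation}\label{lip}
\|x_v-x_{v'}\|\le2\|v-v'\|,\qquad \max_t|x_v(t)-x_{v'}(t)|\le M\|v-v'\|,
\end{equation}
with $M$ independent of $\ell\ge1$.

The function $F$ satisfies the Palais-Smale condition at positive levels. Indeed, along a Palais-Smale sequence $\|\dot x_v\|$ is bounded. If a subsequence of the loops escaped to infinity, it would leave ${\rm supp}\,H$. Then $\|\dot x_v\|=\|\nabla F(v)\|\to0$, and so $F(v)\to0$. Everything said so far in this subsection applies equally to $\tilde H$, and gives a function $\tilde F$ on $E_\ell$.

Since $H$ is autonomous, $F$ is invariant under the circle of time translations. Put $F^a=\{F<a\}$. The subgroup $\Z_m$ has fixed subspace $E_\ell$ in $E_{m\ell}$, and on it $F_{m\ell}=mF_\ell$ by the uniqueness of $x_v$. Therefore
\begin{equation}\label{fixed}
(F_{m\ell}^{ma})^{\Z_m}=F_\ell^a .
\end{equation}

\subsection{Filtered and local homology}
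Fix a coefficient field. For $0<a<b$ put
$$V_*[a,b)=\Ho_*(F^b,F^a),$$
suppressing $\ell$ from the notation. All maps between these groups are induced by inclusions. The next lemma is the usual displacement argument (cf. \cite{HZ94}). Its analogue in symplectic homology is due to Irie, see \cite{GS18,CGGM26}.

\begin{lem}\label{vanishing}
For $\ell\ge1$, the map $V_*[a,b)\to V_*[a+C,b+C)$ is zero.
\end{lem}
\begin{proof}
By \eqref{C} and the minimax formula in \eqref{reduction}, $|F-\tilde F|\le C/2$. So the map factors through $\Ho_*(\tilde F^{b+C/2},\tilde F^{a+C/2})$. This group vanishes, as $\tilde F$ has no critical value above $C/2$.
\end{proof}

A closed characteristic $y$ with $c=c(y)\in(2\ell,5\ell)$ gives a critical circle $Z_y$ of $F$, which is isolated by (F). Its local homology is $V_*(y)=\Ho_*(F^c\cup Z_y,F^c)$. By Theorem 6.1.1 of \cite{L02}, the Morse index of $Z_y$ is $\frac12\dim E_\ell$ plus the Maslov-type index of the linearized flow of $X_H$, and the two nullities agree. That flow is the direct sum of the linearized Reeb flow on the contact structure and a shear in the plane spanned by $X_r$ and the radial vector. Since $h''<0$, the shear has index $-1$ and nullity $1$. {\it We subtract $\frac12\dim E_\ell-1$ from all degrees.} Then $Z_y$ has index $\mu_-(y)$ and nullity $\nu(y)+1$, and Morse theory gives the following.

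\begin{pro}\label{morse}{\rm(cf. \cite{GM69a,GM69b} and Chapter I of \cite{C93})}

{\rm(i)} If $[a,b)\subset(2\ell,5\ell)$ contains no critical value except possibly $a$, then the inclusions induce an isomorphism $\bigoplus_{c(y)=a}V_*(y)\to V_*[a,b)$.

{\rm(ii)} $V_*(y)$ is finite-dimensional and vanishes in degrees outside $[\mu_-(y),\mu_+(y)+1]$.

{\rm(iii)} If $\nu(y)=0$, then $V_*(y)$ is the homology of the negative disk bundle of $Z_y$ relative to its boundary, and $V_*(y)\cong\Ho_*(F^c\cup N,F^c)$ for arbitrarily small invariant open neighborhoods $N$ of $Z_y$.
\end{pro}

\begin{lem}\label{bounded}
The total dimension of $V_*[a,b)$ is bounded uniformly over all $\ell\ge C$ and $3\ell\le a<b\le4\ell$.
\end{lem}
\begin{proof}
The zero map of Lemma \ref{vanishing} factors through $V_*[a,b+C)$. The kernels of the two factors are quotients of $V_{*+1}[b,b+C)$ and of $V_*[a,a+C)$. Hence
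$$\dim V_*[a,b)\le\dim V_*[b,b+C)+\dim V_*[a,a+C).$$
By (F) and \eqref{action}, each interval on the right carries a bounded number of critical circles. It remains to bound $\dim V_*(y)$, which we do as in \cite{GM69b}.

Let $\chi(y)$ be the total dimension of the local homology of $F$ restricted to a hyperplane transverse to $Z_y$. A neighborhood of $Z_y$ fibers over the circle $Z_y$, so $\dim V_*(y)\le2\chi(y)$ by the Wang sequence. The number $\chi(y)$ does not depend on $K$: by the Morse lemma with parameters, increasing $K$ only adds a non-degenerate quadratic form in the new variables. Nor does it depend on $\ell$. Indeed, $h$ is logarithmic, so near the orbit the substitution $x\mapsto\sqrt\kappa\,x(\cdot/\kappa)$ replaces $(\ell,K,\A)$ by $(\kappa\ell,K/\kappa,\kappa\A+{\rm const})$.

Now let $y=x^m$ with $x$ simple. Let $m_0$ be a fixed common multiple of the orders of the roots of unity in the spectrum of $P_x$, and put $m'=\gcd(m,m_0)$. Then $\nu(x^{m'})=\nu(x^m)$. So in the normal hyperplane to $Z_y$, the fixed subspace of $\Z_{m/m'}$ contains the kernel of the Hessian. The gradient is tangent to this subspace. Restriction to a subspace with these two properties changes local homology only by a degree shift (the shifting theorem and Lemma 7 of \cite{GM69a}). By \eqref{fixed}, $\chi(x^m)=\chi(x^{m'})$. Only finitely many pairs $(x,m')$ occur.
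\end{proof}

\subsection{Smith theory}
We use two classical facts. The second is needed only for Theorem \ref{positive}.

\begin{pro}\label{smith}{\rm(cf. Chapter III of \cite{B72} and Section VII.10 of \cite{B82})}
Let $p$ be a prime, and let a cyclic $p$-group $G$ act linearly on a Euclidean space. Let $A\subset X$ be invariant open sets with $\dim\Ho_*(X,A;\F_p)<\infty$.

{\rm(i)} $\dim\Ho_*(X^G,A^G;\F_p)\le\dim\Ho_*(X,A;\F_p)$.

{\rm(ii)} If $G=\Z_p$, the Tate homology of $G$ with coefficients in the mod $p$ chain complex of $(X,A)$ is isomorphic to that for $(X^G,A^G)$. So it vanishes if and only if $\Ho_*(X^G,A^G;\F_p)=0$.
\end{pro}

\section{Maslov-type index of iterated orbits}

Let $g(t)=2\lceil t\rceil-2t-1$. This function is $1$-periodic and lower semicontinuous, and on $\R\setminus\Z$ it is continuous and odd. After collecting the terms linear in $m$, Long's iteration formula reads as follows.

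\begin{pro}\label{iteration}{\rm(cf. Theorem 8.3.1 of \cite{L02})}
For each closed characteristic $x$ there are two finite lists of numbers $\theta_j,\beta_j\in[0,1)$ such that all $e^{2\pi\sqrt{-1}\theta_j}$ and $e^{2\pi\sqrt{-1}\beta_j}$ are eigenvalues of $P_x$ and, for all $m\ge1$,
$$\mu_-(x^m)=m\hmu(x)+\sum_jg(m\theta_j)-\#\{j\mid m\beta_j\in\Z\}.$$
\end{pro}

We call these numbers the {\it exponents} of $x$. The next lemma is an easy one-sided form of the common index jump of Long and Zhu \cite{LZ02}. The choice of sign in its proof plays the role of the symmetric jumps used in \cite{DQ26}.

\begin{lem}\label{recurrence}
Assume the hypotheses of Theorem \ref{main}. Let $z$ be simple and strongly non-degenerate with $\hmu(z)>0$, and let $0<\eta<R$. There is an infinite set $\mathcal K\subset\N$ with bounded gaps such that, whenever $k\in\mathcal K$ and
$$\eta\le T(y)-T(z^k)\le R,$$
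the interval $[\mu_-(y),\mu_+(y)+1]$ contains neither $\mu(z^k)+1$ nor $\mu(z^k)+2$.
\end{lem}
\begin{proof}
For the orbits $y$ in question with $\rho(y)\ne\rho(z)$, we have $|\hmu(y)-\hmu(z^k)|\to\infty$ uniformly as $k\to\infty$. By \eqref{mean}, the conclusion holds for them once $k$ is large.

Let $x_i$ be the simple orbits with $\rho(x_i)=\rho(z)$, and put $\tau_i=T(z)/T(x_i)$. Then $\tau_i\hmu(x_i)=\hmu(z)>0$. For small $\epsilon>0$, consider the integers $k$ such that
\begin{itemize}
\item[(a)] each $k\tau_i$, and each $k\tau_i\gamma$ with $\gamma$ an exponent of $x_i$, has distance less than $\epsilon$ from $\Z$;
\item[(b)] the exponents $\theta_j$ of $z$ satisfy $k\theta_j\notin\Z$ and $\sum_jg(k\theta_j)<1/2$.
\end{itemize}
By Dirichlet's theorem some $k\ne0$ satisfies (a), and then so does $-k$. One of the two satisfies (b), because the $\theta_j$ are irrational and $g$ is odd. So (a) and (b) describe a non-empty set of times at which an orbit of a torus translation visits an open set. Such a set has bounded gaps in $\Z$. Let $\mathcal K$ consist of its large positive elements.

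Let $k\in\mathcal K$, and let $k_i$ be the integer nearest to $k\tau_i$. If $\epsilon$ is small, each remaining orbit has the form $y=x_i^{k_i+l}$ with $1\le l\le R/T(x_i)+1$. For each exponent $\gamma$ of $x_i$, the number $k_i\gamma$ is within $2\epsilon$ of $\Z$. Apply Proposition \ref{iteration}, and use lower semicontinuity of its periodic terms at the finitely many points $l\gamma$. For $\epsilon$ small enough we get
$$\mu_-(y)\ge k_i\hmu(x_i)+\mu_-(x_i^l)-\tfrac14\ge k\hmu(z)+\tfrac52>\mu(z^k)+2 .$$
The second inequality uses $\mu_-(x_i^l)\ge3$, and the third uses (b).
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Theorems \ref{DQ} and \ref{main}}

Theorem \ref{DQ} follows from Theorem \ref{main}, since the simple orbit underlying a hyperbolic orbit is strongly non-degenerate and locally maximal. For its last sentence, recall that $\mu_-(x^{m+1})\ge\mu_-(x^m)+\mu_-(x)-(n-1)$ by Theorem 2.2 of \cite{LZ02}, so the bound $\mu_-\ge n$ passes to iterates.

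To prove Theorem \ref{main}, suppose that $z$ is simple, strongly non-degenerate and locally maximal. By Theorem \ref{positive}, which is proved independently below, $\hmu(z)>0$. In this subsection the coefficient field is $\F_2$. Then $V_*(z^k)$ is two-dimensional, with degrees $\mu(z^k)$ and $\mu(z^k)+1$. We need the following counterpart of the crossing energy theorem of \cite{CGGM26}.

\begin{lem}\label{crossing}
There is $\sigma\in(0,1)$ such that, for all $\ell\ge1$ and all $k$ with $c=c(z^k)\in[3\ell,4\ell]$, the map $V_*(z^k)\to V_*[c,c+\sigma)$ is injective.
\end{lem}

We first derive a contradiction from the lemma.

\medskip
{\bf Step 1.} {\it Choice of $\ell$ and $k$.}
Let $D$ be the largest dimension occurring in Lemma \ref{bounded}, attained at $(\ell_0,a_0,b_0)$. Choose $b_1\in(a_0,b_0)$ such that $F_{\ell_0}$ has no critical value in $[b_1,b_0)$. Take $\mathcal K$ from Lemma \ref{recurrence} with $\eta=e^{-4}\sigma$ and $R=C+1$. Let $m$ be a large power of $2$, and put $\ell=m\ell_0$, $a=ma_0$ and $F=F_\ell$. By \eqref{action}, the actions in $[mb_1,mb_0)$ correspond to an interval of periods whose length is proportional to $m$. So for large $m$ there is $k\in\mathcal K$ with
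$$c=c(z^k)\in[mb_1,mb_0),\qquad a+C\le c,\qquad c+C+1\le 5\ell .$$

{\bf Step 2.} {\it The orbit $z^k$ creates a class.}
The circle $Z_{z^k}$ contains no fixed point of $\Z_m$, since $c/m$ is not a critical value of $F_{\ell_0}$. Choose a neighborhood $N\subset F^{c+\sigma}$ of it as in Proposition \ref{morse}(iii), also without fixed points, and put $Y=F^c\cup N$. By \eqref{fixed}, the fixed pair of $(Y,F^a)$ is $(F_{\ell_0}^{c/m},F_{\ell_0}^{a_0})$, whose homology has dimension $D$. Smith's inequality and the maximality of $D$ give
$$\dim\Ho_*(Y,F^a)\ge D\ge\dim\Ho_*(F^c,F^a).$$
If the map $\Ho_*(Y,F^a)\to\Ho_*(Y,F^c)=V_*(z^k)$ were zero, the exact sequence of the triple would give $\dim\Ho_*(Y,F^a)=\dim\Ho_*(F^c,F^a)-2$. Hence some class $\xi\in\Ho_q(Y,F^a)$, with $q=\mu(z^k)$ or $q=\mu(z^k)+1$, has non-zero image in $V_q(z^k)$.

\medskip
{\bf Step 3.} {\it The class survives too long.}
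By Lemma \ref{recurrence}, \eqref{action} and Proposition \ref{morse}, we have $V_{q+1}[c+\sigma,c+\sigma+C)=0$. Together with Lemma \ref{crossing}, this shows that both maps
$$V_q(z^k)\to V_q[c,c+\sigma)\to V_q[c,c+\sigma+C)$$
are injective. So $\xi$ has non-zero image in the last group. But this is also its image under
$$\Ho_q(Y,F^a)\to V_q[a,c+\sigma)\to V_q[a+C,c+\sigma+C)\to V_q[c,c+\sigma+C),$$
and the middle map is zero by Lemma \ref{vanishing}. This contradiction proves Theorem \ref{main}, once Lemma \ref{crossing} is established. \qed

\begin{proof}[Proof of Lemma \ref{crossing}]
The loops of $Z=Z_{z^k}$ run along the curve $\sqrt{r_*}\,z$, where $r_*=\ell/T(z^k)\in[e^2,e^3]$. Let $U\subset\Sigma$ be a neighborhood of $z$ containing no other complete trajectory. Fix $\delta>0$ such that, for all $r_*\in[e^2,e^3]$, the closed $\delta$-neighborhood of $\sqrt{r_*}\,z$ lies in $\{1<r<e^4\}$ and projects radially into $U$. Put
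$$\Delta(v)=\max_t\,{\rm dist}\big(x_v(t),\sqrt{r_*}\,z\big).$$
This function is $M$-Lipschitz by \eqref{lip}. Let $W$ be the set of points of $F^{c+\sigma}$ whose trajectories under $-\nabla F$ converge to $Z$.

\medskip
{\bf Claim.} {\it If $\sigma$ is small enough, independently of $\ell$ and $k$, then $\Delta<\delta$ on $W$.}
\medskip

Suppose not. Then $W$ contains a trajectory $v(s)$, $s\ge0$, with $\Delta(v(0))=\delta$ and $\Delta(v(s))\le\delta$ for all $s$. Its energy $\int_0^\infty\|\nabla F\|^2ds$ is less than $\sigma$. Write $x_s=x_{v(s)}$ and $w_s=\dot x_s-X_H(x_s)$. By \eqref{reduction} and \eqref{lip}, $\|w_s\|=\|\nabla F\|$ and $\|\partial_sx_s\|\le2\|\nabla F\|$. All implied constants below are independent of $\ell$, $k$ and $\sigma$. By \eqref{alpha},
$$\frac{d}{ds}\int x_s^*\alpha=\int_0^\ell d\alpha(\partial_sx_s,w_s)\,dt=O\big(\|\nabla F\|^2\big).$$
Hence both $\A(x_s)$ and $\int x_s^*\alpha$ stay within $O(\sigma)$ of their values on $Z$.

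The trajectory travels a length of at least $\delta/(2M)$ before $\Delta$ first drops to $\delta/2$. The energy is the integral of $\|\nabla F\|$ with respect to arc length, so some loop $x=x_s$ on this stretch has $\|w\|\le2M\sigma/\delta$, where $w=w_s$. Along this loop $\lambda=r\alpha$ and $\alpha(\dot x)=1/r+\alpha(w)$. Subtracting from $\A(x)-r_*\int x^*\alpha$ its value on $Z$, we obtain
$$\int_0^\ell\Big(1-\frac{r_*}{r}+\log\frac{r_*}{r}\Big)dt+\int_0^\ell(r-r_*)\,\alpha(w)\,dt=O(\sigma).$$
For $r,r_*\in[1,e^4]$, the first integrand is at most a fixed negative multiple of $(r-r_*)^2$. By the Cauchy-Schwarz inequality, $\|r(x)-r_*\|^2=O(\sigma+\|w\|^2)=O(\sigma)$.

Suppose this happens for a sequence $\sigma\to0$. View the loops $x$ as maps on $\R$, translated so that ${\rm dist}(x(0),\sqrt{r_*}\,z)\ge\delta/2$. Both $w$ and $r(x)-r_*$ tend to $0$ in $L^2_{\rm loc}$. By the Arzel\`a-Ascoli theorem, along a subsequence $r_*\to r_\infty$ and $x$ converges locally uniformly to a complete trajectory of $X_H$ on the level $r_\infty$. This trajectory stays within $\delta$ of $\sqrt{r_\infty}\,z$ but does not lie on that curve. Its radial projection contradicts the choice of $U$, and the Claim follows.

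\medskip
Take also $\sigma<T(z)$. By the Claim, the closure $\overline W$ is compact, and it is forward invariant. A critical point in $\overline W\cap F^{c+\sigma}$ has value in $[c,c+\sigma)$ and comes from a closed characteristic in $U$, that is, from an iterate of $z$. By \eqref{action}, it lies on $Z$. So every trajectory in $\overline W\cap F^{c+\sigma}$ converges to $Z$, which means that $W$ is closed in $F^{c+\sigma}$.

Now $W$ is the stable manifold in $F^{c+\sigma}$ of the non-degenerate critical circle $Z$. It is disjoint from $F^c$, the inclusion $Z\subset W$ is a homotopy equivalence, and the normal bundle of $W$ along $Z$ is the negative bundle of $Z$. By the Thom isomorphism, the composition
$$V_*(z^k)\to V_*[c,c+\sigma)\to\Ho_*(F^{c+\sigma},F^{c+\sigma}\setminus W)$$
is an isomorphism. So the first map is injective.
\end{proof}

\subsection{Proof of Theorem \ref{positive}}

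Suppose that $z$ is simple and strongly non-degenerate with $\rho(z)\le0$. We slide an action window across the level of $z^p$. This preserves a non-zero Tate homology group, while Lemma \ref{vanishing} forces the degrees carrying it to rise. That will contradict $\rho(z)\le0$.

Choose $\ell_0$ so that the critical value $c_0$ of $z$ for $F_{\ell_0}$ lies in $(3\ell_0,4\ell_0)$. Let $p$ be a large prime, take coefficients in $\F_p$, and put $G=\Z_p$, $F=F_{p\ell_0}$, $c=c(z^p)=pc_0$ and $d=\hmu(z^p)$. We consider only orbits $y$ with $c(y)$ in
$$\mathcal I=[c-2nC,\ c+2nC+1].$$
By \eqref{action}, $T(y)-T(z^p)$ is then bounded independently of $p$. Call $y$ {\it near} if $\rho(y)=\rho(z)$, and {\it far} otherwise. As $p\to\infty$, the number $|\hmu(y)-d|$ stays bounded for near orbits and tends uniformly to infinity for far ones. So for large $p$ there are integers $q_1<q_2$ such that $V_*(y)$ is supported in $[q_1,q_2]$ for near $y$, and outside $[q_1-1,q_2+1]$ for far $y$.

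For $I=[a,b)\subset\mathcal I$, let $S(I)$ be the canonical truncation of the singular chain complex of $(F^b,F^a)$ to the degrees $[q_1,q_2]$. This is a complex of $G$-modules whose homology is $V_*[a,b)$ in those degrees and zero in all others. Let $\Theta(I)=\widehat\Ho_*(G;S(I))$ be its Tate homology. All the groups $V_*[a,b)$ vanish in degrees $q_1-1$ and $q_2+1$. So truncation preserves the exact triangle of a triple of sublevel sets, and $\Theta$ has the corresponding long exact sequences.

\medskip
{\bf Claim.} {\it For large $p$, we have $\Theta(I)=0$ if $c\notin I$, and $\Theta([c,c+\epsilon))\ne0$ for small $\epsilon>0$.}
\medskip

By exactness, it suffices to consider intervals as in Proposition \ref{morse}(i). For these, the untruncated complex is equivariantly quasi-isomorphic to the direct sum of the complexes of the pairs $(F^a\cup Z_y,F^a)$, and truncation retains exactly the near summands.

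For large $p$, the only critical value of $F_{\ell_0}$ in $p^{-1}\mathcal I$ is $c_0$. If $c\notin I$, the fixed pair of $(F^b,F^a)$ is therefore acyclic by \eqref{fixed}. By Proposition \ref{smith}(ii), every summand has zero Tate homology.

At the level $c$, the summand of $z^p$ is near. It is represented by the pair $(F^c\cup N,F^c)$ of Proposition \ref{morse}(iii), whose fixed pair has homology $V_*(z)$. Since $z$ is simple, the circle acts freely on $Z_z$ and trivializes its negative bundle. So $V_*(z)\ne0$, and Proposition \ref{smith}(ii) completes the proof of the Claim.

\medskip
Take $\epsilon<1$ such that $(c,c+\epsilon)$ contains no critical value, and put
$$I_j=[c-2nC,\ c+\epsilon)+jC,\qquad 0\le j\le2n .$$
By the Claim, both maps
\begin{equation}\label{iso}
\Theta(I_0)\to\Theta([c,c+\epsilon))\to\Theta(I_{2n})
\end{equation}
are isomorphisms of non-zero groups.

Let $S_{\ge q}(I)\subset S(I)$ be the subcomplex formed by the chains of degree greater than $q$ and the cycles of degree $q$. Let $\Theta^q(I)\subset\Theta(I)$ be the image of its Tate homology. The quotient $S_{\ge q}(I)/S_{\ge q+1}(I)$ is naturally quasi-isomorphic to $\Ho_q(S(I))$, placed in degree $q$. By Lemma \ref{vanishing}, the map $S(I_j)\to S(I_{j+1})$ is zero in homology. It therefore sends $\Theta^q(I_j)$ into $\Theta^{q+1}(I_{j+1})$.

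Since $\rho(z)\le0$, near orbits satisfy $\hmu(y)\ge d$ when $c(y)\in I_0$, and $\hmu(y)\le d$ when $c(y)\in I_{2n}$. Put $q_0=\lceil d\rceil-n+1$. By \eqref{mean} and Proposition \ref{morse}, the homology of $S(I_0)$ lies in degrees at least $q_0$, and that of $S(I_{2n})$ in degrees at most $d+n<q_0+2n$. Hence $\Theta(I_0)=\Theta^{q_0}(I_0)$ is mapped into $\Theta^{q_0+2n}(I_{2n})=0$. This contradicts \eqref{iso}. \qed

\end{document}
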